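# Closed chains and closed geodesics of Kropina metrics of Levi type via minimax on a constrained loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the closed geodesic problem for a Kropina metric $g/(2\theta)$ on a compact manifold, where $\theta$ is a contact form and $g$ restricts to a Levi form on $\ker\theta$. Metrics of this kind describe the chains of a strictly pseudoconvex CR manifold. We prove that a closed geodesic always exists, with no assumption on the topology or on the symmetries. In particular, a compact CR manifold with a pseudo-Einstein contact form of positive scalar curvature carries a closed chain. The proof uses uniform minimax bounds for a family of functionals of Randers type, together with an iteration argument which prevents the minimax sequences from collapsing to a point.

## 1. Introduction

Chains are the distinguished curves of a strictly pseudoconvex CR manifold. They were introduced by É. Cartan and by Chern and Moser [13], and Fefferman [14] identified them with the projections of the lightlike geodesics of a Lorentzian metric on a circle bundle. Cheng, Marugame, Matveev and Montgomery [12] showed that they are locally the geodesics of a *Kropina metric*, a singular Finsler metric defined only on a field of open half-spaces. They deduced that any two points are joined by a chain when the manifold is compact and has a pseudo-Einstein contact form of positive scalar curvature. Other results on connecting geodesics of Kropina metrics, and of spacetimes with a causal Killing vector field, can be found in [3, 4, 8, 9, 10].

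Much less is known about closed geodesics. Whether the theorem of Lyusternik and Fet [20] has a counterpart for Kropina metrics is a question raised in the problem list of Burns and Matveev [7]. In [9], closed geodesics are obtained by minimization in a non-trivial free homotopy class, or in the presence of symmetries. Closed chains of the left-invariant CR structures on $SU(2)$ are found in [11] by explicit integration. We know of no general existence result for simply connected manifolds without symmetries.

The difficulty is a loss of compactness due to scale invariance. In a contact manifold, the Kropina length of a circle that shrinks to a point tends to a positive number, equal to $2\pi$ in our normalization. A minimax sequence may therefore disappear at any level $2\pi m$, $m\in\mathbb N$.

In this work we prove the Lyusternik–Fet theorem for all Kropina metrics *of Levi type*, a class which contains the metrics of [12] (Theorem 6.1). Hence every CR manifold covered by the global connectivity theorem of [12] carries a closed chain, and so does every small deformation of such a manifold (Corollary 6.2). In dimension at least five we also show that the shortest closed chain is strictly shorter than the chains of the sphere, unless the manifold is locally spherical (Proposition 6.3). This is an analogue of Aubin's inequality for the Yamabe problem [1].

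We follow the scheme devised by Caponio, Javaloyes and Masiello [10] for geodesics between two points. The singular length is approximated from below by regular functionals of Randers type. Their minimax values are bounded, uniformly in the parameter, by pushing a compact family of curves into the admissible ones. The limit is then studied through a Lorentzian problem which is not singular. In [10] the two endpoints are required to be distinct for a Kropina metric, since the limit could otherwise be a constant curve. For closed curves this possibility has to be ruled out by a further argument, which is our main contribution. We show that the obstruction at the level $2\pi m$ is the $m$-th iterate of the obstruction at the level $2\pi$, and that the latter vanishes unless there is a shortest closed geodesic (Propositions 4.2 and 4.3).

The constraint that we impose on loops is the one of Giannoni and Piccione [15]; a similar condition appears in the work of Bahri [2]. The idea of comparing the degenerate part of a functional with that of its iterates is due to Gromoll and Meyer [16]. A related difficulty at the constant loops was solved by Lerario and Mondino [19] for contact sub-Riemannian metrics.

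We do not settle the problem for arbitrary Kropina metrics, nor for CR manifolds which fail condition $(\star)$ below.

## 2. Kropina metrics of Levi type and Fefferman spacetimes

Let $M$ be a compact connected manifold without boundary, of dimension $2n+1\ge3$. Let $\theta$ be a contact form on $M$, with kernel $\mathcal D$, Reeb vector field $Z$ and Reeb flow $\psi_t$. A Riemannian metric $g$ on $M$ defines the Kropina metric
$$F(v)=\frac{g(v,v)}{2\,\theta(v)},\qquad \theta(v)>0 .$$
A smooth loop $x$ is *admissible* if $\theta(\dot x)>0$ everywhere. A *closed geodesic* is an admissible loop which is a critical point of the length $\int F(\dot x)\,ds$.

**Definition 2.1.** We say that $F$ is *of Levi type* if there is a complex structure $J$ on the vector bundle $\mathcal D$ such that
$$g(v,w)=d\theta(v,Jw)\qquad\text{for all } v,w\in\mathcal D. \tag{1}$$

In this case $J$ is $g$-orthogonal and $d\theta(v,w)=g(Jv,w)$ on $\mathcal D$. We require neither the integrability of $J$ nor any condition on $g(Z,\cdot)$. Throughout the paper $F$ is of Levi type.

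On $M\times\mathbb R$ we consider the Lorentzian metric
$$G=g-\theta\otimes dt-dt\otimes\theta. \tag{2}$$
The vector field $\partial_t$ is Killing and lightlike. If $\theta(v)>0$, the vector $(v,\tau)$ is lightlike if and only if $\tau=F(v)$.

Suppose now that $(\mathcal D,J)$ is a strictly pseudoconvex CR structure and that $d\theta(\cdot,J\cdot)$ is positive. Its Fefferman metric is defined on a circle bundle over $M$, and a change of contact form changes it conformally. The chains are the projections of the lightlike geodesics which are not tangent to the fibres [14, 18]. We rescale the metric and the fibre coordinate by constants. Then, by Lee's formula [18], the Fefferman metric has the form (2) in each local trivialization, where $g$ is a symmetric tensor satisfying (1). In general this tensor is neither globally defined nor positive. We consider the following condition.

> $(\star)$ There is a Riemannian metric $g$ on $M$ such that, in suitable local trivializations covering $M$, the Fefferman metric is given by (2).

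**Remark 2.2.** Condition $(\star)$ holds if $\theta$ is pseudo-Einstein and its Tanaka–Webster scalar curvature $\mathrm{Scal}$ is positive. Indeed, by [12] one can take $g=d\theta(\cdot,J\cdot)+\kappa\,\mathrm{Scal}\,\theta^2$, where the first term is extended by zero along $Z$ and $\kappa>0$ depends only on $n$.

It also holds if the fibres can be unwrapped so as to give a globally hyperbolic spacetime. In that case a smooth spacelike Cauchy hypersurface [5] meets each fibre once and transversally, so it is a global spacelike section.

Finally, the Fefferman metric depends continuously on finitely many derivatives of $(\theta,J)$. Hence $(\star)$ is preserved by $C^\infty$-small deformations of the CR structure.

## 3. The perturbation with functionals of Randers type

We embed $(M,g)$ isometrically in some $\mathbb R^N$ and set $S^1=\mathbb R/\mathbb Z$. Let $\Lambda=H^1(S^1,M)$, with the complete metric induced by $H^1(S^1,\mathbb R^N)$. We identify $M$ with the set of constant loops and define
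$$E(x)=\frac12\int_0^1 g(\dot x,\dot x)\,ds,\qquad A(x)=\int_0^1\theta(\dot x)\,ds,$$
$$\mathcal N=\{x\in\Lambda:\ \theta(\dot x)=A(x)\ \text{a.e.}\}.$$
Every admissible loop can be reparametrized so that it belongs to $\mathcal N$. If $x\in\mathcal N$ and $A(x)>0$, the length of $x$ is $E(x)/A(x)$.

The map $x\in\Lambda\mapsto\theta(\dot x)\in L^2$ is smooth. We denote by $\beta_\xi$ its derivative in the direction $\xi\in T_x\Lambda$. Since the Reeb flow preserves $\theta$, we have
$$\beta_{fZ}=\dot f\qquad\text{for all } f\in H^1(S^1,\mathbb R). \tag{3}$$

**Lemma 3.1.** *The set $\mathcal N$ is a closed Hilbert submanifold of $\Lambda$. There is a smooth deformation retraction $\mathcal R_\tau$, $\tau\in[0,1]$, of $\Lambda$ onto $\mathcal N$ which preserves $A$ and commutes with the shifts of the parameter $s$.*

*Proof.* Let $f_x$ be the periodic function with zero mean such that $\dot f_x=\theta(\dot x)-A(x)$. By (3), the map $x\mapsto f_x$ is a submersion onto the space of $H^1$ functions with zero mean, and $\mathcal N$ is its zero set. Put
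$$\mathcal R_\tau(x)(s)=\psi_{-\tau f_x(s)}(x(s)).$$
The value of $\theta$ on the velocity of this loop is $\theta(\dot x)-\tau\dot f_x$, and all the assertions follow. ∎

If $x_k\in\mathcal N$ converges to $x$ weakly in $H^1$, hence uniformly, then $\theta(\dot x_k)\rightharpoonup\theta(\dot x)$ in $L^2$. Thus $x\in\mathcal N$ and $A(x_k)\to A(x)$.

For $T\ge0$ we consider the smooth functional
$$\Phi_T=E-TA\colon\mathcal N\to\mathbb R .$$
Since $|A|\le C\sqrt E$, we have
$$\Phi_T\ge \tfrac12E-C'T^2 . \tag{4}$$
The constant loops are critical points of both $E$ and $A$, so they are critical points of $\Phi_T$ at the level $0$. The other critical points at this level are the ones we look for.

**Lemma 3.2.** *Let $x$ be a non-constant critical point of $\Phi_T$ with $\Phi_T(x)=0$. Then $x$ is a closed geodesic of $F$ of length $T$. It is the projection of a lightlike geodesic of $G$ which is nowhere tangent to $\partial_t$.*

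*Proof.* By the Lagrange multiplier rule there is $\mu\in L^2$, with zero mean, such that
$$dE(x)[\xi]=\int_0^1(T+\mu)\,\beta_\xi\,ds\qquad\text{for all }\xi\in T_x\Lambda. \tag{5}$$
Let $t$ be a primitive of $T+\mu$ and let $z=(x,t)$. Equation (5) and the constancy of $\theta(\dot x)$ say that $z$ is stationary for $\frac12\int G(\dot z,\dot z)\,ds$ under periodic variations of $x$ and of $t$, respectively. As $G$ is non-degenerate, the usual bootstrap argument shows that $z$ is a smooth geodesic and that $x$ is a smooth loop.

The constant $G(\dot z,\dot z)$ equals its own integral, which is $2\Phi_T(x)=0$. From $TA(x)=E(x)>0$ we get $A(x)>0$. Hence $x$ is admissible, $\dot t=F(\dot x)$, and the length of $x$ is $T$. The first variation of the length at $x$ is
$$\frac1{A(x)}\Big(dE(x)[\xi]-\int_0^1F(\dot x)\,\beta_\xi\,ds\Big),$$
and it vanishes by (5). ∎

**Lemma 3.3.** *For each $T\ge0$, the functional $\Phi_T$ satisfies the Palais–Smale condition on $\mathcal N$.*

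*Proof.* Let $x_k$ be a Palais–Smale sequence. By (4) we may assume that it converges weakly and uniformly to some $x\in\mathcal N$. For $y\in M$, let $\Pi(y)$ be the orthogonal projection onto $T_yM$, and let $\Theta(y)\in T_yM$ be the vector dual to $\theta_y$.

The fields $\xi_k=\Pi(x_k)(x_k-x)$ are bounded in $H^1$ and tend to zero uniformly. Writing $o(1)$ for terms which tend to zero in $L^2$, we have
$$\dot\xi_k=\Pi(x_k)(\dot x_k-\dot x)+o(1),$$
$$\beta_{\xi_k}=\Theta(x_k)\cdot(\dot x_k-\dot x)+o(1)=A(x_k)-A(x)+o(1)=o(1).$$
Let $f_k$ be the function with zero mean such that $\dot f_k=\beta_{\xi_k}-\int\beta_{\xi_k}$. Then $f_kZ(x_k)\to0$ in $H^1$. By (3), the bounded fields $\xi_k-f_kZ(x_k)$ are tangent to $\mathcal N$.

We test $d\Phi_T(x_k)$ on these fields. Since $dA(x_k)[\xi_k]=\int\beta_{\xi_k}\to0$, we obtain $dE(x_k)[\xi_k]\to0$, that is,
$$\int_0^1\dot x_k\cdot(\dot x_k-\dot x)\,ds\to0.$$
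Together with weak convergence, this gives $x_k\to x$ in $H^1$. ∎

In [10] the metric $G$ is replaced by $G-\varepsilon\,dt^2$, which turns $F$ into a Randers metric. We make the corresponding change on the functionals, keeping the constraint fixed. For $\varepsilon>0$ let
$$\ell_\varepsilon=\frac{\sqrt{A^2+2\varepsilon E}-A}{\varepsilon}\colon\mathcal N\to[0,+\infty).$$
This is the largest root of the equation $\varepsilon T^2/2+AT-E=0$. Therefore, for $T\ge0$,
$$\ell_\varepsilon(x)\le T\iff\Phi_T(x)\le\varepsilon T^2/2 . \tag{6}$$
In particular $\ell_\varepsilon$ does not decrease as $\varepsilon$ decreases, and $\ell_\varepsilon\le E/A$ wherever $A>0$.

## 4. The functionals near the constant loops

At a constant loop $p$ we have $T_p\mathcal N=T_pM\oplus V_p$, where
$$V_p=\Big\{\xi\in H^1(S^1,\mathcal D_p):\int_0^1\xi\,ds=0\Big\},\qquad \|\xi\|^2=\int_0^1|\dot\xi|^2\,ds .$$
These spaces form a Hilbert bundle $V\to M$. The map
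$$\Xi(\xi)=\mathcal R_1\big(\exp_p\xi(\cdot)\big),\qquad\xi\in V_p,$$
fixes the zero section, and its differential there is the identity. As $M$ is compact, $\Xi$ is a diffeomorphism from a uniform neighbourhood of the zero section onto a neighbourhood of $M$ in $\mathcal N$. It commutes with the shifts of $s$.

Write $\xi(s)=\sum_{k\ne0}e^{2\pi ksJ}\xi_k$, with $\xi_k\in\mathcal D_p$. By (1), the Hessian of $\Phi_T$ on $V_p$ is
$$\int_0^1\big(|\dot\xi|^2-T\,d\theta(\xi,\dot\xi)\big)\,ds=\sum_{k\ne0}2\pi k\,(2\pi k-T)\,|\xi_k|^2. \tag{7}$$
Accordingly we split $V=V^-\oplus V^0\oplus V^+$, where:

- $V^-$ consists of the modes with $0<k<T/2\pi$;
- $V^0$ is the mode $k=m$ if $T=2\pi m$ for an integer $m\ge1$, and $V^0=0$ otherwise;
- $V^+$ consists of the remaining modes.

The bundles $V^-$ and $V^0$ have finite rank. The Levi condition enters here: the degenerate values of $T$ are the same at all points, and they are the multiples of a single number.

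**Lemma 4.1.** *Let $T\ge0$. A neighbourhood of $M$ in $\mathcal N$ can be identified with a neighbourhood of the zero section of $V$ in such a way that, for suitable equivalent norms on $V^\pm$,*
$$\Phi_T(v)=-|v^-|^2+\varphi(v^0)+|v^+|^2. \tag{8}$$
*Here $\varphi$ is smooth and vanishes on the zero section. If $T=2\pi m$ and $v^0\neq0$, then*
$$\varphi(v^0)=m^2\,\Phi_{2\pi}(y) \tag{9}$$
*for some non-constant loop $y\in\mathcal N$.*

*Proof.* By (7), the Hessian is an invertible operator on $W=V^-\oplus V^+$. By the implicit function theorem, for each small $v^0\in V^0_p$ the function $w\in W_p\mapsto\Phi_T(\Xi(v^0+w))$ has a unique small critical point $h(v^0)$. It depends smoothly on $v^0$ and vanishes on the zero section. Set
$$\varphi(v^0)=\Phi_T\big(\Xi(v^0+h(v^0))\big).$$
Taylor's formula gives
$$\Phi_T\big(\Xi(v^0+h(v^0)+w)\big)=\varphi(v^0)+\langle B(v^0,w)w,w\rangle,$$
where $B$ is smooth and symmetric. On the zero section it equals an invertible operator $B_0$, which is negative on $V^-$ and positive on $V^+$.

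As in Palais' proof of the Morse lemma [21], define $Q=(B_0^{-1}B)^{1/2}$ by the binomial series. It is symmetric with respect to the form $\langle B_0\cdot,\cdot\rangle$, so $\langle Bw,w\rangle=\langle B_0Qw,Qw\rangle$. In the coordinates $(v^0,Qw)$, and with the norms defined by $|B_0|$, we obtain (8).

Now let $T=2\pi m$. The shift $s\mapsto s+1/m$ preserves $\Phi_T\circ\Xi$ and the splitting, and it fixes every vector of $V^0$. By uniqueness it also fixes $h(v^0)$. Hence the loop $x=\Xi(v^0+h(v^0))$ has the form $x(s)=y(ms)$, with $y\in\mathcal N$. It is non-constant when $v^0\ne0$, because $\Xi$ is injective. Since $E(x)=m^2E(y)$ and $A(x)=mA(y)$, we get (9). ∎

Let
$$T_1=\inf\{E(x)/A(x):\ x\in\mathcal N,\ A(x)>0\}.$$
By (7), $\Phi_T$ takes negative values when $T>2\pi$. Therefore $T_1\le2\pi$.

**Proposition 4.2.** *Either $T_1$ is attained by a closed geodesic, or $T_1=2\pi$ and*
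$$\Phi_{2\pi}>0\quad\text{on }\mathcal N\setminus M. \tag{10}$$

*Proof.* We have $\Phi_{T_1}\ge0$ on $\mathcal N$. A loop attaining $T_1$ is thus a non-constant minimum point of $\Phi_{T_1}$ at the level $0$, and it is a closed geodesic by Lemma 3.2. If $T_1=2\pi$ is not attained, then (10) holds. It remains to show that $T_1$ is attained when $T_1<2\pi$.

Fix $T\in(T_1,2\pi)$. For this value $V^-=V^0=0$, so by (8) we have $\Phi_T\ge0$ in a neighbourhood of $M$. This neighbourhood contains $\{E<e_0\}$ for some $e_0>0$. A minimizing sequence $x_k$ eventually satisfies $\Phi_T(x_k)<0$. Hence $E(x_k)\ge e_0$ and $A(x_k)\ge e_0/T$, while $E(x_k)$ is bounded by (4). A weak limit $x\in\mathcal N$ then has $A(x)>0$ and $E(x)/A(x)\le T_1$. ∎

The next proposition shows that, under (10), the constant loops never stop a minimax procedure. We use the following form of the deformation lemma (see [22, Chapter II, Theorems 3.4 and 3.11]).

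*Let $\Phi$ be a smooth functional satisfying the Palais–Smale condition on a complete Hilbert manifold. Let $U'$ be a neighbourhood of its critical set at the level $0$. Then there are arbitrarily small $\eta>0$ and maps, homotopic to the identity, which do not increase $\Phi$ and send $\{\Phi\le\eta\}$ into $\{\Phi<0\}\cup U'$.*

**Proposition 4.3.** *Assume (10). Let $c\ge0$ be such that $F$ has no closed geodesic of length $c$. Then there is $\eta>0$ with the following property. If $K$ is compact and $u\colon K\to\mathcal N$ is continuous with $\Phi_c\circ u\le\eta$, then $u$ is homotopic to a map $\tilde u$ such that*
$$\Phi_T\circ\tilde u\le0\quad\text{for all }T\ge0\text{ sufficiently close to }c.$$

*Proof.* We use the coordinates of Lemma 4.1 for $\Phi=\Phi_c$. By (9) and (10), $\varphi>0$ outside the zero section of $V^0$.

*Choice of the neighbourhoods.* Fix a small $b>0$ and, for $0<a\le b$, consider the closed neighbourhood of $M$
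$$U=\{|v^-|\le a,\ |v^0|\le b,\ |v^+|\le b\}.$$
Since $V^0$ has finite rank, $\varphi$ has a positive lower bound on $\{|v^0|=b\}$. We can therefore choose $a$ so small that
$$\Phi>a^2\quad\text{on the faces }\{|v^0|=b\}\text{ and }\{|v^+|=b\}\text{ of }U. \tag{11}$$

Next we choose $a_1\in(0,a/2)$ such that every $v\in U$ with $|v^-|\le a_1$ and $\Phi(v)\le a_1^2$ satisfies
$$\varphi(\lambda v^0)+|v^+|^2<a^2\qquad\text{for all }\lambda\in[0,1]. \tag{12}$$
This is possible because such a point has $\varphi(v^0)+|v^+|^2\le2a_1^2$. By the positivity of $\varphi$, this forces $v^0$ and $v^+$ to tend to zero uniformly as $a_1\to0$. We set
$$U'=\{|v^-|<a_1/2,\ |v^0|<b,\ |v^+|<b\}.$$

*First deformation.* By Lemma 3.2, the critical set of $\Phi$ at the level $0$ is $M$. By Lemma 3.3 the deformation lemma applies, and it gives $\eta\le a_1^2$. After a homotopy we may assume that the compact set $K'=u(K)$ satisfies
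$$K'\subset\{\Phi\le\eta\},\qquad K'\subset\{\Phi<0\}\cup U'.$$
By (11), $K'$ meets $\partial U$ only in the face $\{|v^-|=a\}$.

*Second deformation.* Let $\chi\colon[0,a]\to[0,1]$ be continuous, equal to $0$ on $[0,a_1/2]$ and to $1$ on $[a_1,a]$. For $v\in K'\cap U$ put $\sigma=|v^-|$ and
$$r(v)=\Big(\min\Big\{\frac{2a}{a_1},\frac a\sigma\Big\}\,v^-,\ \chi(\sigma)\,v^0,\ \chi(\sigma)\,v^+\Big),$$
where the first component is $0$ if $\sigma=0$. This map takes values in $U$ and is the identity where $\sigma=a$. We extend it by the identity to the rest of $K'$. Linear interpolation in the fibres shows that $\tilde u=r\circ u$ is homotopic to $u$.

We claim that $\Phi\circ r<0$ on the compact set $K''=K'\setminus U'$. There are three cases.

- Outside $U$, the map $r$ is the identity and $\Phi<0$.
- If $\sigma\ge a_1$, then $r$ only enlarges $v^-$. Hence $\Phi(r(v))\le\Phi(v)<0$.
- If $a_1/2\le\sigma\le a_1$, the first component of $r(v)$ has norm $a$. Hence $\Phi(r(v))<0$ by (8) and (12).

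By compactness, $\Phi_T<0$ on $r(K'')$ for $T$ close to $c$.

The remaining points of $K'$ lie in $U'$, and $r$ sends them into the compact disc bundle $\{v\in V^-:|v|\le a\}$. On this bundle $|A|\le C|v|^2$, because $A$ and $dA$ vanish along $M$. Therefore
$$\Phi_T(v)=-|v|^2+(c-T)A(v)\le0$$
whenever $C|c-T|\le1$. ∎

## 5. Compact families of admissible loops

Let $K$ be a compact polyhedron. We call a homotopy class $\Gamma$ of maps $K\to\mathcal N$ *essential* if it contains no map with values in $M$. Recall that the inclusion of $\Lambda$ in the space of continuous loops is a homotopy equivalence.

**Lemma 5.1.** *There exists an essential class.*

*Proof.* This is the classical argument of [20]. By Lemma 3.1 we can work in $\Lambda$. If $M$ is not simply connected, take for $K$ a point and map it to a non-contractible loop.

Otherwise, by the Hurewicz theorem, $\pi_{j+1}(M)\ne0$ for some $j\ge1$. Let $u\colon S^j\to\Lambda$ be a family of loops based at a fixed point which represents a non-zero element of this group. The evaluation fibration $\mathrm{ev}\colon\Lambda\to M$ has a section, so $u$ is not null-homotopic in $\Lambda$. Suppose that $u$ is homotopic to a map $u'$ with values in $M$. Then $u'=\mathrm{ev}\circ u'$ is homotopic to the constant map $\mathrm{ev}\circ u$, a contradiction. ∎

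The following lemma plays the role that the homotopy theory of control systems plays in [10]. In the contact case it has a direct proof.

**Lemma 5.2.** *Every homotopy class of maps $K\to\mathcal N$ contains a map $u$ with $A\circ u>0$.*

*Proof.* Let $X_1,\dots,X_l$ be smooth sections of $\mathcal D$ with no common zero. For $p\in M$ and $\delta\geq0$, let $b_p^\delta$ be the concatenation of the loops
$$s\mapsto\exp_p\big(\delta\,(e^{2\pi sJ}-1)X_i(p)\big),\qquad i=1,\dots,l.$$
It is based at $p$ and depends continuously on $(p,\delta)$. Moreover
$$A(b^\delta_p)=\pi\delta^2\sum_i|X_i(p)|^2+O(\delta^3),$$
uniformly in $p$. Fix $\delta$ so small that $A(b_p^\delta)\ge\alpha>0$ for all $p$.

Given $u_0\colon K\to\mathcal N$, follow each loop $x=u_0(k)$ by $q$ copies of $b^\delta_{x(0)}$. Letting $\delta$ decrease to $0$ shows that the new map is homotopic to $u_0$ in $\Lambda$. On its image $A\ge\min(A\circ u_0)+q\alpha$, which is positive for $q$ large. We conclude by applying $\mathcal R_1$, which preserves $A$. ∎

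For an essential class $\Gamma$ we define
$$c_\varepsilon(\Gamma)=\inf_{u\in\Gamma}\max_K\,\ell_\varepsilon\circ u,\qquad c(\Gamma)=\sup_{\varepsilon>0}c_\varepsilon(\Gamma)=\lim_{\varepsilon\to0}c_\varepsilon(\Gamma).$$
If $u$ is given by Lemma 5.2, then $c_\varepsilon(\Gamma)\le\max_K(E/A)\circ u$ for every $\varepsilon>0$. Hence
$$c(\Gamma)<+\infty. \tag{13}$$

## 6. Closed geodesics and closed chains

We can now prove our main result.

**Theorem 6.1.** *Let $F$ be a Kropina metric of Levi type on a compact contact manifold. Then $F$ has a closed geodesic. More precisely, at least one of the following holds:*

- *(a) there is a closed geodesic of length at most $2\pi$ which minimizes the length among all admissible loops;*
- *(b) for every essential class $\Gamma$, the number $c(\Gamma)$ is the length of a closed geodesic.*

*Proof.* By Lemma 5.1, it is enough to prove the alternative. Assume that (a) fails. Then (10) holds by Proposition 4.2.

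Let $\Gamma$ be essential and let $c=c(\Gamma)$, which is finite by (13). Suppose that no closed geodesic has length $c$, and let $\eta$ be given by Proposition 4.3.

For $\varepsilon\in(0,1]$ choose $u\in\Gamma$ with $\ell_\varepsilon\circ u\le c+\varepsilon$. By (6),
$$\Phi_{c+\varepsilon}\circ u\le\varepsilon(c+\varepsilon)^2/2 .$$
By (4), the functions $E\circ u$ and $|A\circ u|$ are then bounded independently of $\varepsilon$. Since $\Phi_c=\Phi_{c+\varepsilon}+\varepsilon A$, we get $\Phi_c\circ u\le\eta$ for $\varepsilon$ small. Proposition 4.3 now gives $\tilde u\in\Gamma$ such that $\Phi_T\circ\tilde u\le0$ for all $T\ge0$ close to $c$.

If $c>0$, take such a $T<c$. By (6) we have $\ell_\varepsilon\circ\tilde u\le T$ for every $\varepsilon>0$. Hence $c\le T$, a contradiction.

If $c=0$, then $E\circ\tilde u=\Phi_0\circ\tilde u\le0$. Thus $\tilde u$ takes values in $M$, which is impossible because $\Gamma$ is essential. ∎

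By Lemma 3.2, the closed geodesics just found are projections of lightlike geodesics of $G$ which are nowhere tangent to $\partial_t$. Together with Remark 2.2, this gives the following result.

**Corollary 6.2.** *A compact strictly pseudoconvex CR manifold satisfying $(\star)$ carries a closed chain. This applies, in every dimension, to:*

- *(i) the manifolds admitting a pseudo-Einstein contact form with positive Tanaka–Webster scalar curvature;*
- *(ii) all sufficiently small deformations of these, embeddable or not.*

On the standard sphere all chains are closed and have length $2\pi$. From dimension five on, curvature forces a shorter one.

**Proposition 6.3.** *Let $M$ be a compact strictly pseudoconvex CR manifold of dimension $2n+1\ge5$ which satisfies $(\star)$ and is not locally spherical. Then $M$ carries a closed chain of length less than $2\pi$, which minimizes the length among all admissible loops.*

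*Proof.* By Proposition 4.2, it is enough to find an admissible loop of length less than $2\pi$. Rescaling the contact form does not change $F$, and a change of trivialization adds an exact form to $F$. Hence the length of a small loop can be computed in any local representation of the Fefferman metric normalized by (1).

By [6], $M$ is locally a real hypersurface of $\mathbb C^{n+1}$. Choose a point where the Chern–Moser tensor does not vanish. By [13] there are holomorphic coordinates $\zeta=(z,w)$, centred at this point, in which $M$ is the zero set of
$$\rho_0=|z|^2+S(z)-\operatorname{Im}w+O(5).$$
Here $S$ is a non-zero real harmonic polynomial of bidegree $(2,2)$. The symbol $O(j)$ denotes terms of weight at least $j$, where $z$ has weight $1$ and $w$ has weight $2$.

Let $\mathcal J$ be Fefferman's Monge–Ampère determinant, normalized to be $1$ for $|z|^2-\operatorname{Im}w$. By [14], the metric (2) is represented by
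$$\theta=\operatorname{Im}\partial\rho,\qquad g=2\sum\rho_{j\bar k}\,d\zeta^j d\bar\zeta^k,$$
where $\rho$ is a defining function with $\mathcal J[\rho]=1+O(\rho^2)$. Such a function is obtained from $\rho_0$ in two steps. Each step multiplies the current defining function by a smooth function of its determinant, equal to $1$ where the determinant is $1$.

A perturbation of weight $j$ of the defining function changes $\mathcal J$ by terms of weight at least $j-2$. The term of weight $2$ in $\mathcal J[\rho_0]$ is a multiple of $\Delta S=0$. Thus $\mathcal J[\rho_0]=1+O(3)$, and consequently $\rho=\rho_0+O(5)$.

The mean of $S$ on the unit sphere is zero, so $S(e)<0$ for some unit vector $e$. For small $\delta>0$, consider the loop in $M$ with $z(s)=\delta e^{is}e$ and $\operatorname{Re}w=0$, where $s\in[0,2\pi]$. Along it $\dot w=O(\delta^5)$, and
$$\tfrac12\,g(\dot\zeta,\dot\zeta)=\delta^2+4\delta^4S(e)+O(\delta^5),\qquad \theta(\dot\zeta)=\delta^2+2\delta^4S(e)+O(\delta^5).$$
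The loop is therefore admissible, and its length is
$$2\pi\big(1+2\delta^2S(e)+O(\delta^3)\big)<2\pi. \qquad ∎$$

**Remark 6.4.** Minimization alone cannot prove Theorem 6.1, because alternative (a) fails for suitable metrics on every compact contact manifold.

To see this, we first note that $\Phi_{2\pi}\ge-CA^2$ on $\mathcal N$. It suffices to consider the loops with $\Phi_{2\pi}<0$, for which $2\pi A>E$. Away from $M$, the functional $A$ is then bounded below by a positive constant, and $\Phi_{2\pi}\ge-2\pi A\ge-CA^2$. Near $M$ we use (8), with $V^-=0$. The function $\varphi$ has zero Hessian, and it is even because the shift by $1/2$ acts as $-1$ on $V^0$. Hence
$$\Phi_{2\pi}\ge-C|v^0|^4\ge-C'E^2\ge-C''A^2.$$

Now replace $g$ by $g+\lambda\theta^2$. This preserves (1) and adds $\lambda A^2/2$ to $\Phi_{2\pi}$. For $\lambda$ large, (10) holds, so the infimum of the length is $2\pi$ and is not attained.

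**Remark 6.5.** The geodesics given by different classes $\Gamma$ in alternative (b) may be iterates of one another, so Theorem 6.1 is not a multiplicity result. Moreover, both of our hypotheses are used in an essential way. The positivity of $g$ gives (4) and (13), while the Levi condition gives the iteration formula (9).
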